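\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mfP}{\mathfrak{P}}
\newcommand{\tk}{\tilde{k}}
\newcommand{\sm}{\mathsf{s}}
\newcommand{\nm}{\mathsf{n}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cInd}{c-Ind}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Endoscopic lifting of simple supercuspidal representations]
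{A short proof of the endoscopic lifting of simple supercuspidal
representations of unramified $\U_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Oi's theorem on the $L$-packets and the endoscopic
lifts of simple supercuspidal representations of an unramified quasi-split
unitary group over a $p$-adic field, for every odd $p$. Given the endoscopic
character relation, it consists of one computation of a twisted character and
the orthogonality of the characters of a finite abelian group.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the explicit form of the local Langlands
correspondence for simple supercuspidal representations of unramified unitary
groups.

We begin with the setting. Let $E/F$ be an unramified quadratic extension of
$p$-adic fields, $\U_N$ the associated quasi-split unitary group, and
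$\G_N=\mathrm{Res}_{E/F}\GL_N$. Mok \cite{Mok} partitions the irreducible
tempered representations of $\U_N(F)$ into finite $L$-packets $\Pi_\phi$,
indexed by tempered $L$-parameters $\phi$. There are two base change embeddings
$\xi_{\pm1}\colon{}^L\U_N\to{}^L\G_N$, and the representation of $\GL_N(E)$ with
parameter $\xi_\kappa\circ\phi$ is the \emph{endoscopic lift} of $\Pi_\phi$ via
$\xi_\kappa$. A packet is tied to its lift by an identity of characters, the
\emph{endoscopic character relation}. It is a separate problem to find the lift
of a representation given by compact induction.

For the \emph{simple supercuspidal} representations of Gross--Reeder and
Reeder--Yu \cite{GR,RY}, this problem was solved by Oi \cite{Oi}. In his
parametrization, which we recall in Section~\ref{sec:param}, the answer is the
following.

\begin{thm}[Oi; Theorem \ref{thm:main}]
Let $p$ be odd. Every simple supercuspidal representation
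$\pi^{\U_N}_{\omega^1,b}$ of $\U_N(F)$ forms an $L$-packet by itself, and its
character is stable. Its lift via $\xi_\kappa$ is the simple supercuspidal
representation $\pi^{\G_N}_{\omega,b,(-1)^{N-1}\kappa\omega^1(-1)}$, where
$\omega(z)=\omega^1(z/c(z))$.
\end{thm}

Here is a sketch of the proof. Its framework is taken from \cite{Oi}: one
descends a conjugate self-dual simple supercuspidal representation of $\GL_N(E)$
to a representation $\pi$ of $\U_N(F)$, finds that the character of $\pi$ at
affine generic elements is a Kloosterman sum, and obtains the sign by comparing
two twisted classes with the same norm. We change it in two places.

The main change is in the identification of $\pi$. In \cite{Oi}, $\pi$ is
supercuspidal by a theorem of M{\oe}glin, and a bound on its depth shows that it
is simple or of depth zero. Depth zero is then excluded by the genericity of
tempered packets, the description of generic depth-zero supercuspidal
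representations by DeBacker--Reeder, and a computation at each hyperspecial
vertex. The parameter of $\pi$ is finally found by computing the characters of
all simple supercuspidal representations of $\U_N(F)$. We replace all of this by
one observation. Sum the affine generic characters of the pro-$p$ Iwahori
subgroup over a torus orbit, and subtract the sum over another orbit.
\emph{The difference vanishes at every element which is not affine generic.}
So we know its trace on $\pi$, and orthogonality shows at once that $\pi$
contains the expected character (Proposition~\ref{prop:U}).

The second change is to start from an arbitrary affine generic
$h\in\U_N(F)$ and to write down two elements of norm $h$ as in Hilbert's
Theorem~90, namely $(1+h)/2$ and $\epsilon(h-1)$, where $\epsilon$ has trace
zero. The twisted character at these elements is a sum over the fixed vectors of
one of two reflections of the affine Dynkin diagram. One computation covers both
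elements and both parities of $N$ (Proposition~\ref{prop:G}). The sign
$(-1)^{N-1}$ comes from counting the orbits of the two reflections, and the
Hasse--Davenport relation is not needed.

Besides the construction of simple supercuspidal representations, we quote the
local Langlands correspondence for $\GL_N$ and $\U_N$, the transfer factor for
standard base change, and the Frobenius formula for twisted characters. These
general results are also inputs of \cite{Oi}. No result proved in \cite{Oi} is
used.

Let us mention other related work. Tam \cite{Tam} has reproved the theorem,
within a treatment of all epipelagic representations of classical groups, by
computing reducibility points with covering types and Hecke algebras and applying
M{\oe}glin's theory of extended cuspidal supports. The parity of the parameters
involved also follows from Mieda's geometric results \cite{Mieda}. In the
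analogous problem for dyadic symplectic groups, Henniart and Oi \cite{HO} exclude
depth zero by the formal degree conjecture. Recognizing a supercuspidal
representation from a small part of its character is an idea of Henniart,
developed for very regular elements by Chan and Oi \cite{CO}. The use of a
difference of induced characters which vanishes off a chosen set is borrowed from
the Brauer--Suzuki theory of exceptional characters of finite groups
\cite[Chapter 7]{Isaacs}.

Section~\ref{sec:ssc} defines the representations. Section~\ref{sec:char}
contains the two propositions above. Section~\ref{sec:endo} records what we need
from endoscopy, and Section~\ref{sec:main} deduces the theorem. We end by
explaining why the proof also works for $p=2$ if the residue field is not
$\mathbb{F}_2$.

\medbreak
\noindent{\bfseries Notation.}
\begin{description}
\item[fields] The prime $p$ is odd, $\varpi$ is a uniformizer of $F$, and $c$ is
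the nontrivial automorphism of $E/F$ and of the residue extension $\tk/k$. We
view $\tk$ as a subset of $\mcO_E$ through Teichm\"uller representatives. We put
$\tk^1=\{z\in\tk\mid zc(z)=1\}$ and fix $\epsilon\in\tk^\times$ with
$c(\epsilon)=-\epsilon$.
\item[additive characters] We fix a character $\psi$ of $F$ which is trivial on
$\varpi\mcO_F$ but not on $\mcO_F$. It gives a character $\psi$ of $k$, and we
put $\tilde\psi=\psi\circ\Tr_{\tk/k}$.
\item[groups] Let $N\geq2$, and let $J$ be the antidiagonal matrix with
$J_{i,N+1-i}=(-1)^{i-1}$. For $X\in M_N(E)$ put $X^*=J\,{}^tc(X)J^{-1}$, so that
\[
(X^*)_{il}=(-1)^{i+l}c(X_{N+1-l,N+1-i}).
\]
We write $G=\GL_N(E)$, $\theta(g)=(g^*)^{-1}$, and $U=\U_N(F)=G^\theta$.
\end{description}

\section{Simple supercuspidal representations}\label{sec:ssc}

Throughout, we fix a character $\omega^1$ of $\tk^1$ and an element
$b\in\tk^\times$ with $c(b)=(-1)^Nb$. We put $\omega(z)=\omega^1(z/c(z))$ for
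$z\in\tk^\times$. Thus $\omega$ is trivial on $k^\times$ and
$\omega(\epsilon)=\omega^1(-1)=\pm1$.

\subsection{Iwahori subgroups and affine generic elements}

Let $\mathfrak{A}\subset M_N(\mcO_E)$ be the order of matrices which are upper
triangular modulo $\varpi$. Its radical is $\mfP=\mathfrak{A}\varphi
=\varphi\mathfrak{A}$, where
\[
\varphi=\begin{pmatrix}0&1_{N-1}\\ \varpi b^{-1}&0\end{pmatrix},
\qquad \varphi^*=-\varphi .
\]
Put $I=\mathfrak{A}^\times$ and $I^+=1+\mfP$. Then $I=I^+\rtimes T$, where $T$ is
the group of diagonal matrices with entries in $\tk^\times$. These three groups
are $\theta$-stable, and $I_U^+=I^+\cap U$ is the pro-$p$ Iwahori subgroup of
$U$.

Let $V$ be the ring $\tk^N$, with coordinates indexed by $\Z/N$. For $x\in V$ put
$\sm(x)=\sum_ix_i$ and $\nm(x)=\prod_ix_i$. We define a homomorphism
$v\colon I^+\to V$ by $g\equiv1+\diag(v(g))\varphi \pmod{\mfP^2}$, that is,
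\[
v(g)=\bigl(\ol{g_{12}},\ldots,\ol{g_{N-1,N}},\,b\,\ol{g_{N1}\varpi^{-1}}\bigr).
\]
An element $g\in I^+$ is \emph{affine generic} if $v(g)\in V^\times$. For
$t\in T$ put $\partial(t)=(t_i/t_{i+1})_i$. Then $\partial$ identifies
$T/\tk^\times$ with $\{x\in V\mid\nm(x)=1\}$, and the definitions give
\begin{equation}\label{eq:v}
\begin{gathered}
v(tgt^{-1})=\partial(t)v(g),\\
v(\varphi g\varphi^{-1})_i=v(g)_{i+1},\qquad
v(\theta(g))_i=c(v(g)_{-i}).
\end{gathered}
\end{equation}
Hence, for $j\in\{0,1\}$, the automorphism
$g\mapsto\varphi^j\theta(g)\varphi^{-j}$ acts on $V$ by
\[
\sigma_j(x)_i=c(x_{-i-j}).
\]
Let $V_j$ be the fixed ring of $\sigma_j$. It is a product of fields, one for
each orbit of the reflection $i\mapsto-i-j$ of $\Z/N$: a fixed point gives $k$,
and an orbit with two elements gives $\tk$. The restrictions of $\sm$ and $\nm$
to $V_j$ are the trace and the norm of this $k$-algebra.

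\begin{lem}\label{lem:V0}
\begin{enumerate}
\item We have $v(I_U^+)=V_0$.
\item Every $w\in V_0$ with $\nm(w)=1$ equals $\partial(t)$ for some
$t\in T\cap U$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $v(I_U^+)\subset V_0$ by \eqref{eq:v}. If $x\in V_0$, then
$X=\diag(x)\varphi$ satisfies $X^*=-X$. So $(2+X)(2-X)^{-1}$ lies in $I_U^+$, and
its image is $x$.

(2) Write $w=\partial(t)$ with $t\in T$. As
$\partial(\theta(t))=\sigma_0(w)=w$, the element $tt^*=t\theta(t)^{-1}$ is a
scalar. It is fixed by $*$, so it lies in $k^\times$ and equals $zc(z)$ for some
$z\in\tk^\times$. Replace $t$ by $z^{-1}t$.
\end{proof}

The next lemma is the usual lattice argument for minimal elements
(compare \cite[Chapter 1]{BK}).

\begin{lem}\label{lem:lattice}
An affine generic $h\in I^+$ has $N$ distinct eigenvalues. If $y\in G$ and
$yhy^{-1}\in I\langle\varphi\rangle$, then $y\in I\langle\varphi\rangle$.
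\end{lem}

\begin{proof}
The group $I$ is the common stabilizer of the lattices $L_i=\varphi^i\mcO_E^N$,
$i\in\Z$. The element $X=h-1$ lies in $I\varphi$. It is nilpotent modulo $\varpi$
and $\val\det X=1$, so its characteristic polynomial is Eisenstein. This proves
the first claim. It also shows that $E^N$ is a line over the field $E[h]$, which
has ring of integers $\mcO_E[h]$ and uniformizer $X$. The $h$-stable lattices in
$E^N$ are therefore exactly the $X^iL_0=L_i$.

If $yhy^{-1}\in I\langle\varphi\rangle$, then $yhy^{-1}\in I$, since $\det h$ is
a unit. So each $y^{-1}L_i$ is $h$-stable. Comparing volumes, we get
$y^{-1}L_i=L_{i+r}$ with $r=-\val\det y$. Hence $y\varphi^r\in I$.
\end{proof}

\subsection{Parametrization}\label{sec:param}

Put $K=\tk^\times I^+\langle\varphi\rangle$. This group contains the center of
$G$, since $\varphi^N=\varpi b^{-1}$. Likewise $\tk^1I_U^+$ contains the center
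of $U$. For $\zeta\in\{\pm1\}$ we define characters of these two groups by
\begin{align*}
\chi_\zeta(zg\varphi^r)&=\omega(z)\,\tilde\psi\bigl(\sm(v(g))\bigr)\,\zeta^r
 &&(z\in\tk^\times,\ g\in I^+,\ r\in\Z),\\
\chi_U(zh)&=\omega^1(z)\,\psi\bigl(\sm(v(h))\bigr)
 &&(z\in\tk^1,\ h\in I_U^+).
\end{align*}
The representations
\[
\pi_\zeta=\pi^{\G_N}_{\omega,b,\zeta}:=\cInd_K^G\chi_\zeta,
\qquad
\pi^{\U_N}_{\omega^1,b}:=\cInd_{\tk^1I_U^+}^U\chi_U
\]
are irreducible and supercuspidal. This is the construction of simple
supercuspidal representations (\cite[Section 9]{GR}, \cite[Section 2]{RY}; see
\cite[Section 2]{OiMem} for reductive groups). As $(\omega^1,b)$ varies, it gives
all those of $U$. Our labels are the labels of \cite{Oi}: the element $\varphi$
is called $\varphi_{b^{-1}}$ there, and the formula given there for $\chi_U$
is obtained by pairing the conjugate terms of $\sm(v(h))$.

By \eqref{eq:v} and $\theta(\varphi)=-\varphi^{-1}$, the involution $\theta$
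preserves $K$ and $\chi_\zeta$. Let $\eta=(-1)^{\val}$ be the unramified
quadratic character of $E^\times$. Since $\eta\circ\det$ is trivial on $I$ and is
$-1$ at $\varphi$, we have
\begin{equation}\label{eq:twist}
\pi_\zeta\otimes(\eta\circ\det)\cong\pi_{-\zeta}.
\end{equation}

\section{Characters at affine generic elements}\label{sec:char}

\subsection{The twisted character formula and Kloosterman sums}
\label{sec:formula}

The operator $Af=f\circ\theta$ intertwines $\pi_\zeta$ with
$\pi_\zeta\circ\theta$. Let $\Theta_\zeta$ be the twisted character of
$\pi_\zeta$ defined by $A$. It is a function on the strongly $\theta$-regular
elements, and these include every $g$ such that $g\theta(g)$ has distinct
eigenvalues (Section~\ref{sec:norm}). At such $g$, the Frobenius formula
\cite[Partie I, Th\'eor\`eme 6.2.1]{LH} states that
\begin{equation}\label{eq:Frob}
\Theta_\zeta(g)=\sum_{\substack{y\in K\backslash G\\ ygy^*\in K}}
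\chi_\zeta(ygy^*)
\end{equation}
whenever the sum has finitely many terms.

The operator $A$ has the Whittaker normalization. Indeed, let $R\subset G$ be the
upper unitriangular group and
$\lambda(r)=\psi(\Tr_{E/F}(r_{12}+\cdots+r_{N-1,N}))$. Then $\theta$ preserves
$R$, its Haar measure, and $\lambda$, so $A$ fixes the Whittaker functional
$f\mapsto\int_Rf(r)\lambda(r)^{-1}dr$. This functional is nonzero on
$\chi_\zeta$ extended by zero, because $\chi_\zeta=\lambda$ on
$K\cap R=I^+\cap R$.

For $u\in k^\times$, consider the Kloosterman sum of the \'etale algebra $V_j$:
\[
\Kl_j(u)=\sum_{x\in V_j,\ \nm(x)=u}\psi(\sm(x)).
\]

\begin{lem}\label{lem:Kl}
We have $\sum_{u\in k^\times}\Kl_j(u)=(-1)^{r_j}$, where $r_0+r_1=N+1$.
\end{lem}

\begin{proof}
The sum is $\sum_{x\in V_j^\times}\psi(\sm(x))$, and each field factor of $V_j$
contributes a factor $-1$ to it. So we may take for $r_j$ the number of orbits of
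$i\mapsto-i-j$. This gives $r_0=\lfloor N/2\rfloor+1$ and
$r_1=\lceil N/2\rceil$.
\end{proof}

\subsection{The case of twisted $\G_N$}

\begin{prop}\label{prop:G}
Let $h\in I_U^+$ be affine generic, and put
\[
u=\nm(v(h)),\qquad g_0=(1+h)/2,\qquad g_1=\epsilon(h-1).
\]
Then, for $j\in\{0,1\}$, we have $g_j\theta(g_j)=h$ and
\[
\Theta_\zeta(g_j)=\bigl(\zeta\omega(\epsilon)\bigr)^j\Kl_j(u).
\]
\end{prop}

\begin{proof}
We have $g_0\in I^+$ and $g_1\in I\varphi$. From $h^*=h^{-1}$ we get
$g_j^*=h^{-1}g_j$, and so $g_j\theta(g_j)=h$. It also follows that the element
$\delta=g_0^{-1}g_j\in I\varphi^j$, which commutes with $h$, satisfies
$\delta^*=\delta$.

If $g'=yg_jy^*$ lies in $K$, then so does $g'\theta(g')=yhy^{-1}$, and
Lemma~\ref{lem:lattice} gives $y\in I\langle\varphi\rangle=KT$. Thus
\eqref{eq:Frob} is a finite sum, and we may let $y=t$ run over $T/\tk^\times$.
Put
\[
h'=tht^{-1},\qquad x=v(h')=\partial(t)v(h),\qquad \gamma=t\delta t^*.
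\]
As $t$ varies, $x$ runs once through $\{x\in V\mid\nm(x)=u\}$. Moreover
\begin{equation}\label{eq:factor}
tg_jt^*=\frac{1+h'}{2}\cdot\gamma,
\end{equation}
where the first factor lies in $I^+$ and has image $x/2$ in $V$. So $t$
contributes to the sum if and only if $\gamma\in K$.

Write $\gamma=m\,d\,(\epsilon\varphi)^j$ with $m\in I^+$ and $d\in T$. Since
$\theta(h')=(t^*)^{-1}ht^*$ and $\delta$ commutes with $h$, we have
$h'=\gamma\,\theta(h')\,\gamma^{-1}$. Applying $v$, we obtain
$x=\partial(d)\,\sigma_j(x)$. As $x$ is a unit, it follows that
\[
\gamma\in K\iff d\text{ is a scalar}\iff x\in V_j .
\]

Suppose that these conditions hold. Both $\gamma$ and $\epsilon\varphi$ are fixed
by $*$, so $md=(\varphi^jm^*\varphi^{-j})\,c(d)$. Hence $d\in k^\times$ and
$v(m)=-\sigma_j(v(m))$. The first fact gives $\omega(d)=1$. The second shows that
$\sm(v(m))$ has trace zero, and so $\chi_\zeta(m)=1$. Now \eqref{eq:factor}
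yields
\[
\chi_\zeta(tg_jt^*)=\tilde\psi(\sm(x)/2)\,\chi_\zeta(\epsilon\varphi)^j
=\psi(\sm(x))\bigl(\zeta\omega(\epsilon)\bigr)^j .
\]
Summing over the $x\in V_j$ with $\nm(x)=u$ proves the formula.
\end{proof}

\subsection{The case of $\U_N$}

On $U$ we argue in the opposite direction, from the character to the
representation.

\begin{prop}\label{prop:U}
Let $\pi$ be an irreducible smooth representation of $U$ such that
$\Theta_\pi(h)=\Kl_0(\nm(v(h)))$ for all affine generic $h\in I_U^+$. Then
$\pi|_{I_U^+}$ contains $\chi_U|_{I_U^+}$.
\end{prop}

\begin{proof}
For $w\in V_0$, define a character of $I_U^+$ by
$\lambda_w(h)=\psi(\sm(w\,v(h)))$, and let $m(w)$ be its multiplicity in $\pi$.
These characters are distinct, because $v(I_U^+)=V_0$ and the trace form of $V_0$
is nondegenerate. For $a\in k^\times$ put
\[
W_a=\{w\in V_0\mid\nm(w)=a\},\qquad S_a=\sum_{w\in W_a}\lambda_w .
\]

If $h$ is affine generic, the substitution $x=w\,v(h)$ gives
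$S_1(h)=\Theta_\pi(h)$. If $h$ is not affine generic, then $v(h)$ vanishes in
some field factor of $V_0$. Choose $e\in V_0$ which has norm $-1$ in this factor
and equals $1$ in the others. Then $e\,v(h)=v(h)$ and $eW_1=W_{-1}$, so
$S_1(h)=S_{-1}(h)$.

Thus $f=\ol{S_1-S_{-1}}$, extended by zero to $U$, is supported on affine generic
elements. Giving $I_U^+$ volume one, we find by orthogonality that
\[
\sum_{w\in W_1}m(w)-\sum_{w\in W_{-1}}m(w)
=\tr\pi(f)=\int_{I_U^+}\Theta_\pi f=\int_{I_U^+}S_1f=\#W_1>0 .
\]
Hence $m(w)>0$ for some $w\in W_1$. By Lemma~\ref{lem:V0}~(2) and \eqref{eq:v},
$\lambda_w$ is conjugate under $T\cap U$ to $\lambda_1=\chi_U|_{I_U^+}$.
\end{proof}

\section{Twisted endoscopy for $\G_N$}\label{sec:endo}

This section is standard, and does not involve simple supercuspidal
representations. Let $\xi_{+1}$ be the standard base change embedding and
$\xi_{-1}$ its twist by $\eta$ \cite[Section 2.1]{Mok}. We identify
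$L$-parameters of $\G_N$ with $N$-dimensional representations of
$W_E\times\SL_2(\C)$. For an $L$-parameter $\phi$ of $\U_N$, the parameter
$\xi_{+1}\circ\phi$ is then the restriction of $\phi$, and
\begin{equation}\label{eq:xi}
\xi_{-1}\circ\phi=(\xi_{+1}\circ\phi)\otimes\eta .
\end{equation}

\subsection{Norms and transfer factors}\label{sec:norm}

We use the terminology of \cite{KS}. Over $\ol F$, the group $\G_N$ becomes
$\U_N\times\U_N$, with $\theta$ exchanging the factors, and the norm map on
maximal tori is $(t_1,t_2)\mapsto t_1t_2$. An element $g=(a_1,a_2)$ is
$\theta$-conjugate to $(a_1a_2,1)$, and $a_1a_2$ is the first component of
$g\theta(g)$. Suppose that $h=g\theta(g)$ has distinct eigenvalues. Then $g$ is
$\theta$-semisimple and its $\theta$-centralizer is a torus, so $g$ is strongly
$\theta$-regular. If moreover $h\in U$, the norms of $g$ are the stable
conjugates of $h$.

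For such a pair, the Whittaker-normalized transfer factor $\Delta(h,g)$ attached
to $\xi_{+1}$ equals $1$. By \cite[Section 5.3]{KS} it is a product
$\varepsilon\,\Delta_{\mathrm I}\Delta_{\mathrm{II}}\Delta_{\mathrm{III}}
\Delta_{\mathrm{IV}}$. We have
$\Delta_{\mathrm I}\Delta_{\mathrm{II}}\Delta_{\mathrm{III}}=1$ by Waldspurger's
formula \cite[Proposition 1.10]{Wal}, in the base change case with trivial factor
$H^-$ and no twisting character. The root number $\varepsilon$ is that of the
zero virtual representation, since the $\theta$-coinvariants of the diagonal
torus of $\G_N$ are isomorphic to the diagonal torus of $\U_N$. Finally,
$\Delta_{\mathrm{IV}}$ is the ratio $D_\theta(g)/D(h)$ of Weyl discriminants. It
is $1$ because, for each root $\beta$ of the centralizer of $h$, the operator
$1-\mathrm{Ad}(h,1)\circ\theta$ has determinant $1-\beta(h)$ on the sum of the
two copies of the root space.

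\subsection{Endoscopic character relation}

\begin{thm}[{\cite[Lemma 2.2.1, Theorems 2.5.1 and 3.2.1]{Mok}}]\label{thm:Mok}
\leavevmode
\begin{enumerate}
\item Every irreducible conjugate self-dual $L$-parameter of $\G_N$ has the form
$\xi_\kappa\circ\phi$ for a sign $\kappa$ and an $L$-parameter $\phi$ of $\U_N$.
\item For tempered $\phi$, the packet $\Pi_\phi$ is in bijection with the set of
characters of $\pi_0\bigl(S_\phi/Z(\widehat{\U_N})^{W_F}\bigr)$, where $S_\phi$
is the centralizer of $\phi$ in $\widehat{\U_N}=\GL_N(\C)$. The sum
$\Theta_\phi=\sum_{\pi\in\Pi_\phi}\Theta_\pi$ is stable, and distinct packets are
disjoint.
\item For tempered $\phi$, let $\widetilde\Theta$ be the Whittaker-normalized
twisted character of the lift of $\Pi_\phi$ via $\xi_{+1}$. For strongly
$\theta$-regular $g\in G$ we have
\[
\widetilde\Theta(g)=\sum_h\frac{D(h)^2}{D_\theta(g)^2}\,\Delta(h,g)\,
\Theta_\phi(h),
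\]
where $h$ runs over the stable classes of norms of $g$.
\end{enumerate}
\end{thm}

Mok states (3) for distributions; the form above follows by the Weyl integration
formula (see \cite[Section 5]{Li}).

\begin{cor}\label{cor:ECR}
Suppose that $\xi_{+1}\circ\phi$ is the parameter of a unitary supercuspidal
representation of $G$. Then $\Pi_\phi$ consists of a single representation $\pi$,
the character $\Theta_\pi$ is stable, and
\[
\widetilde\Theta(g)=\Theta_\pi(g\theta(g))
\]
whenever $g\theta(g)$ lies in $U$ and has distinct eigenvalues.
\end{cor}

\begin{proof}
The restriction of $\phi$ to $W_E$ is bounded and irreducible. So $\phi$ is
tempered, and $S_\phi=Z(\widehat{\U_N})^{W_F}$ by Schur's lemma. Now apply
Theorem~\ref{thm:Mok} and Section~\ref{sec:norm}.
\end{proof}

\section{Endoscopic lifting}\label{sec:main}

The representations $\pi_{\pm1}$ are $\theta$-stable, unitary and supercuspidal,
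so their parameters are irreducible and conjugate self-dual. By
Theorem~\ref{thm:Mok}~(1), \eqref{eq:twist} and \eqref{eq:xi}, we can choose
$\zeta\in\{\pm1\}$ and $\phi$ so that
\begin{equation}\label{eq:choice}
\pi_{\kappa\zeta}\text{ has parameter }\xi_\kappa\circ\phi
\qquad(\kappa=\pm1).
\end{equation}
Corollary~\ref{cor:ECR} gives $\Pi_\phi=\{\pi\}$, and
$\widetilde\Theta=\Theta_\zeta$ by Section~\ref{sec:formula}. Let $h\in I_U^+$ be
affine generic and $u=\nm(v(h))$. Applying Corollary~\ref{cor:ECR} to the two
elements $g_0,g_1$ of Proposition~\ref{prop:G}, we get
\begin{equation}\label{eq:key}
\Theta_\pi(h)=\Kl_0(u)=\zeta\omega(\epsilon)\Kl_1(u).
\end{equation}
Every $u\in k^\times$ occurs here, by Lemma~\ref{lem:V0}~(1) applied to
$(1,\ldots,1,u)\in V_0$. It remains to read off $\zeta$ and $\pi$.

\subsection{Parity}

\begin{prop}\label{prop:parity}
We have $\zeta=(-1)^{N-1}\omega^1(-1)$.
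\end{prop}

\begin{proof}
Sum the second equality of \eqref{eq:key} over $u$. By Lemma~\ref{lem:Kl}, we get
$\zeta\omega(\epsilon)=(-1)^{r_0+r_1}=(-1)^{N-1}$.
\end{proof}

\subsection{Main theorem}

\begin{prop}\label{prop:descent}
We have $\pi\cong\pi^{\U_N}_{\omega^1,b}$.
\end{prop}

\begin{proof}
By \eqref{eq:key} and Lemma~\ref{lem:Kl}, there is an affine generic
$h\in I_U^+$ with $\Theta_\pi(h)\neq0$. Let $g_0=(1+h)/2$ and $z\in\tk^\times$.
Then $zg_0\theta(zg_0)=(z/c(z))h$, so Corollary~\ref{cor:ECR} gives
\[
\Theta_\pi\bigl((z/c(z))h\bigr)=\Theta_\zeta(zg_0)
=\omega(z)\Theta_\zeta(g_0)=\omega^1(z/c(z))\,\Theta_\pi(h).
\]
Hence the central subgroup $\tk^1$ acts on $\pi$ by $\omega^1$. Together with
\eqref{eq:key} and Proposition~\ref{prop:U}, this shows that $\pi$ contains the
character $\chi_U$ of $\tk^1I_U^+$. Frobenius reciprocity provides a nonzero map
$\pi^{\U_N}_{\omega^1,b}\to\pi$, and both representations are irreducible.
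\end{proof}

Since $(\omega^1,b)$ was arbitrary, the two propositions,
Corollary~\ref{cor:ECR} and \eqref{eq:choice} prove the theorem.

\begin{thm}[Main theorem]\label{thm:main}
Let $p$ be odd, let $\omega^1$ be a character of $\tk^1$, and let
$b\in\tk^\times$ satisfy $c(b)=(-1)^Nb$.
\begin{enumerate}
\item The representation $\pi^{\U_N}_{\omega^1,b}$ is the only member of its
$L$-packet, and its character is stable.
\item For $\kappa=\pm1$, its endoscopic lift to $\GL_N(E)$ via $\xi_\kappa$ is
the simple supercuspidal representation
$\pi^{\G_N}_{\omega,b,(-1)^{N-1}\kappa\omega^1(-1)}$.
\end{enumerate}
\end{thm}

\begin{rem}
The theorem also holds for $p=2$ if $\#k>2$. The quoted results do not restrict
$p$, and our own uses of $p\neq2$ are removed as follows. Choose
$\alpha\in\mcO_E$ with $\alpha+c(\alpha)=1$.
\begin{itemize}
\item In place of Teichm\"uller representatives, take
$\epsilon=\alpha-c(\alpha)$ and a unit $b\in\mcO_E^\times$ with
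$c(b)=(-1)^Nb$. Evaluate $\omega$ and $\omega^1$ on residue classes, so that
$\omega(\epsilon)=\omega^1(-1)=1$.
\item In Lemma~\ref{lem:V0}~(1), use $(1+\alpha X)(1-c(\alpha)X)^{-1}$.
\item In Propositions~\ref{prop:G} and~\ref{prop:descent}, use
$g_0=c(\alpha)+\alpha h$. Then $g_0\in I^+$ and $g_0^*=h^{-1}g_0$ as before. The
first factor in \eqref{eq:factor} has image $\bar\alpha x$ in $V$, and
$\tilde\psi(\bar\alpha\,\sm(x))=\psi(\sm(x))$ for $x\in V_j$.
\item In Proposition~\ref{prop:U}, replace $-1$ by any element of
$k^\times\smallsetminus\{1\}$.
\end{itemize}
For $k=\mathbb{F}_2$ there is only one orbit of affine generic characters, and
our argument does not identify $\pi$. For even $N$, Barron and Xin \cite{BX} have
computed twisted gamma factors of these representations, including the dyadic
case.
\end{rem}

\end{document}
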